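\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks, citecolor=blue]{hyperref}
\usepackage[margin=1.35in]{geometry}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\bfk}{\mathbf k}
\newcommand{\two}{\mathbf 2}
\newcommand{\zero}{\mathbf 0}
\newcommand{\frako}{\mathfrak o}
\newcommand{\frakp}{\mathfrak p}
\newcommand{\frakP}{\mathfrak P}
\newcommand{\fraka}{\mathfrak a}
\newcommand{\frakd}{\mathfrak d}
\newcommand{\frakD}{\mathfrak D}
\newcommand{\frakn}{\mathfrak n}
\newcommand{\frakN}{\mathfrak N}
\newcommand{\frakM}{\mathfrak M}
\newcommand{\calO}{\mathcal O}
\newcommand{\calU}{\mathcal U}
\newcommand{\JL}{\mathrm{JL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
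\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{The basis problem via a commutator identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martin made the Jacquet--Langlands correspondence explicit for special orders in
definite quaternion algebras over totally real fields, and applied this to
Eichler's basis problem. His proof rests on the construction of the
representations of a local division algebra by induction, and on the resulting
formulas for their dimensions.

We prove his main theorem without this input, and without the theorem of Tunnell
and Saito. A commutator identity shows that the character of the relevant local
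representation vanishes on the units of a quadratic subfield, except at those
which act trivially. The required fixed vectors then exist by averaging. We also
give a short deduction of the application to theta series.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a totally real field of degree $d$, let $B$ be a totally definite
quaternion algebra over $F$ of discriminant $\frakD$, and let $\calO$ be an order
in $B$. For $\bfk \in \Z_{\ge 0}^d$, write $S_\bfk(\calO)$ for the quaternionic
cusp forms of weight $\bfk$ on $\calO$. Write $S_{\bfk+\two}(\frakN)$ for the
Hilbert cusp forms of weight $\bfk + (2,\dots,2)$ and level $\frakN$. Both spaces
are taken with trivial central character.

\subsection{Background on the basis problem}

The basis problem asks which modular forms are linear combinations of theta
series coming from quaternion orders. Over $\Q$ it was studied by comparing
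traces of Brandt matrices and of Hecke operators. Eichler \cite{eichler} did this
for squarefree level, Hijikata--Saito \cite{HS} and Pizer \cite{pizer1,pizer2}
for further families of levels, and Hijikata--Pizer--Shemanske \cite{HPS1,HPS2}
in general, by means of their special orders.

Shimizu \cite{shimizu} brought automorphic representations to the problem. Martin
\cite{martin} extended that approach to special orders over any totally real
field. His main theorem, restated as Theorem~\ref{thm:main} below, describes
$S_\bfk(\calO)$ in terms of Hilbert modular forms.

\subsection{Connection with local representation theory}

Once the Jacquet--Langlands correspondence for representations is granted, the
difficulty is local. For $\frakp \mid \frakD$ and an irreducible representation
$\pi$ of $B_\frakp^\times$, one must decide whether $\pi$ has vectors fixed by
the unit group $\frako_E^\times$ of a quadratic subfield $E \subset B_\frakp$.

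We know of two earlier treatments. The first uses the criterion of Tunnell
\cite{tunnell} and Saito \cite{saito}, followed by a root number calculation; see
Gross \cite{gross} for unramified $E$. The second, which is the one in
\cite[Sections 2--3]{martin}, starts by writing $\pi$ as an induced
representation as in \cite{BH}. From this one finds $\dim \pi$ (see also
\cite{carayol}). Following Tunnell, one then compares $\dim \pi$ with the number
of characters of $E^\times$ which could occur in $\pi$, and concludes from
multiplicity one that they all do. A separate calculation with Mackey's formula
gives the cases where there is no fixed vector. The later work of Cherukara
\cite{cherukara} treats a remaining case by root numbers, and quotes
\cite{martin} for the cases considered here.

Our proof needs no model for $\pi$, no dimension formula and no root numbers.

\subsection{Summary of results}

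Let $\frakN = \prod \frakp^{r_\frakp}$ be a multiple of $\frakD$, and suppose
$\calO$ is a special order of level $\frakN$. Thus $\calO_\frakp$ is an Eichler
order of level $\frakp^{r_\frakp}$ for $\frakp \nmid \frakD$, and
\[ \calO_\frakp = \frako_{E_\frakp} + \frakP_\frakp^{r_\frakp-1}
\qquad \text{for } \frakp \mid \frakD. \]
Here $\frakP_\frakp$ is the maximal ideal of the maximal order of $B_\frakp$, and
$E_\frakp \subset B_\frakp$ is a quadratic extension of $F_\frakp$, unramified if
$r_\frakp$ is odd and ramified if $r_\frakp$ is even. These are exactly the
orders allowed in \cite[Theorem 1.1]{martin}; see Section~\ref{sec:orders}.

Factor $\frakN = \frakN'\frakM$, where
$\frakN' = \prod_{\frakp \mid \frakD} \frakp^{r_\frakp}$. A newform is
\emph{$\frakp$-primitive} if the exponent of $\frakp$ in its level is minimal
among its twists. The superscript $\frakd$-new means new at every prime dividing
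$\frakd$. As in \cite{martin}, a Hecke module is a module for the operators
$T_\frakn$ with $\frakn$ prime to $\frakN$.

\begin{thm}[{\cite[Theorem 1.1]{martin}}] \label{thm:main}
There exists a homomorphism of Hecke modules
$\JL : S_\bfk(\calO) \to S_{\bfk+\two}(\frakN)$ with the following properties.
\begin{enumerate}[(i)]
\item Its image contains each newform of level $\frakN$ that is
$\frakp$-primitive for all $\frakp \mid \frakD$.
\item If $r_\frakp$ is odd for all $\frakp \mid \frakD$, then $\JL$ is injective
and induces an isomorphism
\[ S_\bfk(\calO) \simeq \bigoplus_\frakd
S_{\bfk+\two}^{\frakd\text{-}\new}(\frakd\frakM), \]
the sum being over the $\frakd \mid \frakN'$ having odd exponent at every
$\frakp \mid \frakD$.
\end{enumerate}
\end{thm}

The local argument is as follows. The last congruence subgroup of
$B_\frakp^\times$ on which $\pi$ is nontrivial contains a normal subgroup $H$ of
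$B_\frakp^\times$ with $\pi^H = 0$. In the cases where we want a fixed vector, a
commutator calculation shows that each $t \in \frako_E^\times$ with
$\pi(t) \ne 1$ is conjugate, modulo $\ker \pi$, to every element of $tH$.
Averaging over $H$ gives $\tr \pi(t) = 0$. Averaging over $t$ then gives
\[ \dim \pi^{\frako_E^\times} = \frac{\dim \pi}{|\pi(\frako_E^\times)|} > 0. \]
This works in the same way in every residual characteristic. The case where there
is no fixed vector follows from an inclusion of subgroups, and uniqueness follows
from Gelfand's trick.

Apart from this, we use only the Jacquet--Langlands correspondence for
representations and standard newform theory for $\GL(2)$. These are also assumed
in \cite{martin}, and we state them in Sections \ref{sec:locrep} and
\ref{sec:global}. The proof of Theorem~\ref{thm:main} is complete at the end of
Section~\ref{sec:JL}. In Section~\ref{sec:theta} we recover Martin's application
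to the basis problem, in the following form.

\begin{thm}[{cf.\ \cite[Theorem 1.2 and Section 6]{martin}}] \label{thm:basis}
The space $S^\new_{\bfk+\two}(\frakN)$ is spanned by the theta series attached to
$S^\new_\bfk(\calO)$, along with twists of newforms (with character) whose level
is lower at some prime dividing $\frakD$. If $r_\frakp$ is odd for all
$\frakp \mid \frakD$, the theta series alone span it.
\end{thm}

What we offer as new is the proof, not the statements. The local result,
Theorem~\ref{thm:local}, is contained in \cite[Section 3]{martin} and goes back
to \cite{tunnell} and \cite{gross}. The vanishing of the character can be read
off from Tunnell's results; our point is that it can be proved first, and
directly. That conjugacy throughout a coset forces characters to vanish is
familiar in finite group theory from the work of Camina \cite{camina}, and the
geometry of conjugacy classes was used by Corwin and Howe \cite{CH} to compute
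characters of tame division algebras. The passage from local to global follows
the plan of \cite{martin}. That paper also contains results on nebentypus,
Eisenstein series, square levels and the kernel of $\JL$, which we do not revisit.

\section{Local preliminaries}

Here and in Section~\ref{sec:local}, $F$ is a finite extension of $\Q_p$, with
integers $\frako$, prime ideal $\frakp = \varpi\frako$ and residue field $\F_q$.
Let $B$ be the quaternion division algebra over $F$, with standard involution
$x \mapsto \bar x$, reduced norm $N$, reduced trace $\tr$ and valuation
$v = v_F \circ N$. Let $\calO_B$ be its maximal order and $\frakP$ the maximal
ideal of $\calO_B$. The groups $\calU^0 = \calO_B^\times$ and
$\calU^n = 1+\frakP^n$ for $n \ge 1$ are normal in $B^\times$, and each quotient
$B^\times/F^\times\calU^n$ is finite.

If $L \subset B$ is any unramified quadratic extension of $F$, we can write
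\[ B = L \oplus Lj, \qquad j^2 = \varpi, \qquad ja = \bar a j \quad (a \in L); \]
see \cite[Chapter 13]{voight}. Then $v(j) = 1$, the valuation $v$ is even on
$L^\times$, and
\begin{equation} \label{eq:graded}
\frakP^m = \frako_L j^m + \frakP^{m+1} \qquad (m \ge 0).
\end{equation}

\subsection{Special orders} \label{sec:orders}

Let $E \subset B$ be a quadratic extension of $F$. By \cite{HPS1}, the orders
containing $\frako_E$ are the \emph{special orders}
\[ \calO_r(E) = \frako_E + \frakP^{r-1} \quad (r \ge 1), \qquad
\text{with } \calO_r(E)^\times = \frako_E^\times \calU^{r-1}. \]
When $r$ is chosen as small as possible, $\frakp^r$ is called the level of the
order, and it equals the reduced discriminant. If $E/F$ is unramified, then
$\calO_{2m}(E) = \calO_{2m-1}(E)$ by \eqref{eq:graded}. Hence a level with even
exponent forces $E/F$ to be ramified. That $E/F$ is unramified for odd exponents
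is an assumption of \cite[Theorem 1.1]{martin}.

\subsection{Local representations} \label{sec:locrep}

Let $\pi$ be an irreducible smooth representation of $B^\times$. It is finite
dimensional. Since the vectors fixed by a normal subgroup form a
subrepresentation,
\begin{equation} \label{eq:normal}
\pi^H = 0 \quad \text{whenever $H$ is normal in $B^\times$ and $\pi$ is
nontrivial on $H$.}
\end{equation}
The \emph{conductor} $c(\pi)$ is the least $c \ge 1$ such that $\pi$ is trivial
on $\calU^{c-1}$. For a character $\mu$ of $F^\times$, write $\pi \otimes \mu$
for the twist of $\pi$ by $\mu \circ N$. A representation of $B^\times$ or of
$\GL_2(F)$ is \emph{minimal} if none of its twists has smaller conductor.

The local Jacquet--Langlands correspondence \cite[\S\S14--15]{JL} is a bijection
$\pi \mapsto \pi'$ onto the discrete series of $\GL_2(F)$. It respects twists and
central characters. It takes $\mu \circ N$ to the twisted Steinberg
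representation $\St \otimes \mu$, and all other $\pi$ to supercuspidals. The next
property is equally standard (see \cite[\S56]{BH}). We recall the usual proof
only to show that it involves no construction of representations.

\begin{lemma} \label{lem:cond}
We have $c(\pi) = c(\pi')$. In particular, $\pi$ is minimal if and only if $\pi'$
is.
\end{lemma}

\begin{proof}
Put $c = c(\pi)$. If $c=1$, then $\pi$ is a character of
$B^\times/\calU^0 \simeq \Z$, so $\pi'$ is an unramified twist of $\St$ and has
conductor $1$. If $c \ge 2$, then $\pi'$ and its contragredient have trivial
$L$-factors. For an additive character $\psi$ of conductor $\frako$, the local
functional equation \cite[\S14]{JL} therefore reads
\[ \int_{B^\times} \hat\Phi(x)\,\pi(x^{-1})\,|Nx|^{\frac32-s}\,d^\times x
= \pm\,\eps(s,\pi',\psi) \int_{B^\times} \Phi(x)\,\pi(x)\,|Nx|^{s+\frac12}\,
d^\times x, \]
where $\eps(s,\pi',\psi)$ is a nonzero constant times $q^{-c(\pi')s}$. Take
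$\Phi$ to be the characteristic function of $\calU^{c-1}$. The right integral is
a nonzero scalar independent of $s$. The Fourier transform $\hat\Phi$ is
supported on $\frakP^{-c}$, where it is a multiple of $\psi(\tr x)$. As
$\tr \frakP^{-1} \subset \frako$, it is invariant under $\calU^{c-2}$ on each
shell $v(x) = m > -c$. These shells contribute $0$ by \eqref{eq:normal}. Only
$v(x) = -c$ remains, so the left side is a constant times $q^{-cs}$.
\end{proof}

\section{Local fixed vectors} \label{sec:local}

For $n \ge 0$, define a normal subgroup of $B^\times$ by
\[ H_n = \begin{cases}
\calU^n & \text{if $n$ is odd,} \\
\{ u \in \calU^n : N(u) = 1 \} & \text{if $n$ is even.}
\end{cases} \]

\begin{lemma} \label{lem:H}
Suppose $c(\pi) = n+2$ with $n \ge 0$, and if $n$ is even suppose $\pi$ is
minimal. Then $\pi^{H_n} = 0$.
\end{lemma}

\begin{proof}
By \eqref{eq:normal}, we need only show that $\pi$ is nontrivial on $H_n$. For
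odd $n$ this is the definition of $c(\pi)$. Let $n$ be even, and suppose $\pi$ is
trivial on $H_n$. Commutators of elements of $B^\times$ with elements of
$\calU^n$ lie in $H_n$, so by Schur's lemma $\calU^n$ acts by a character. This
factors through the norm, giving a character of the open subgroup
$N(\calU^n)$ of $F^\times$. Extend it to a character $\mu$ of $F^\times$. Then
$\pi \otimes \mu^{-1}$ is trivial on $\calU^n$, contrary to minimality.
\end{proof}

The following lemma is the key step.

\begin{lemma} \label{lem:conj}
Let $n \ge 0$, and let $E \subset B$ be a quadratic extension of $F$, unramified
if $n$ is odd and ramified if $n$ is even. Suppose $t \in \frako_E^\times$ does
not lie in $\frako^\times\calU^{n+1}$. Then for every $u \in H_n$, some conjugate
of $t$ lies in $tu\,\calU^{n+1}$.
\end{lemma}

\begin{proof}
Write $\frako_E = \frako + \frako\zeta$. If $E/F$ is ramified, we take $\zeta$ to
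be a uniformizer of $E$. If it is unramified, we take $L = E$; then $\zeta$ and
$\bar\zeta - \zeta$ are units. Write $t = a+s$ with $a \in \frako$ and
$s \in \frako\zeta$, and put $m = v(s)$. The hypothesis on $t$ gives $m \le n$,
and the hypothesis on $E$ shows that $n-m$ is odd. Hence $m<n$.

By \eqref{eq:graded}, there are $\sigma \in \frako_L^\times$ and
$\eta \in \frako_L$ such that
\[ s \equiv \sigma j^m \pmod{\frakP^{m+1}}, \qquad
tu - t \equiv \eta j^n \pmod{\frakP^{n+1}}. \]
For $\xi \in \frako_L$, put $x = \xi j^{n-m} \in \frakP$. Modulo $\frakP^{n+1}$
we have
\begin{equation} \label{eq:comm}
(1+x)\,t\,(1+x)^{-1} - t = (xs-sx)(1+x)^{-1} \equiv
\begin{cases}
\xi(\bar\sigma - \sigma)\, j^n & \text{if $n$ is odd,} \\
(\xi\bar\sigma - \bar\xi\sigma)\, j^n & \text{if $n$ is even.}
\end{cases}
\end{equation}
Since $tu\,\calU^{n+1} = tu + \frakP^{n+1}$, it suffices to choose $\xi$ so that
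the coefficient of $j^n$ equals $\eta$ in the residue field $\F_{q^2}$ of $L$.

If $n$ is odd, we may take $\sigma \in \frako^\times\zeta$. Then
$\bar\sigma - \sigma$ is a unit, and $\xi = \eta/(\bar\sigma-\sigma)$ works.

If $n$ is even, then $m \ge 1$, so $a \in \frako^\times$ and
$u \equiv 1 + a^{-1}\eta\varpi^{n/2} \pmod{\frakP^{n+1}}$. The condition
$u\bar u = 1$ now says that $\eta + \bar\eta = 0$ in $\F_{q^2}$. By the additive
form of Hilbert's Theorem 90, there is $w \in \frako_L$ with $\eta = w - \bar w$
in $\F_{q^2}$, and $\xi = w/\bar\sigma$ works.
\end{proof}

We also need a well-known case of multiplicity one, proved by Gelfand's trick.

\begin{lemma} \label{lem:gelfand}
If $\pi$ has trivial central character, then $\dim \pi^{L^\times} \le 1$.
\end{lemma}

\begin{proof}
View $\pi$ as a representation of the finite group
$G = B^\times/F^\times\calU^{c(\pi)-1}$, and let $T$ be the image of $L^\times$.
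Each double coset of $T$ contains $j$ or an element $1+bj$ with $b \in L$. Choose
$\delta \in L^\times$ with $\bar\delta = -\delta$. In $G$ we have
\[ j^{-1} = j, \qquad (1+bj)^{-1} = 1-bj = \delta(1+bj)\delta^{-1}. \]
So inversion preserves every double coset. It also reverses products, so the
convolution algebra of $T$-bi-invariant functions on $G$ is commutative. The
space $\pi^T$ is zero or a simple module over this algebra.
\end{proof}

\begin{thm} \label{thm:local}
Let $\pi$ have trivial central character and conductor $c$, and let
$\calO = \calO_r(E)$. If $c>r$, then $\pi^{\calO^\times} = 0$. If $c \le r$, the
following hold.
\begin{enumerate}[(i)]
\item If $E/F$ is unramified and $c$ is even, then $\pi^{\calO^\times} = 0$.
\item If $E/F$ is unramified and $c$ is odd, then $\dim \pi^{\calO^\times} = 1$.
\item If $E/F$ is ramified, $c$ is even and $\pi$ is minimal, then
$\pi^{\calO^\times} \ne 0$.
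\end{enumerate}
\end{thm}

\begin{proof}
If $c>r$, apply \eqref{eq:normal} to $\calU^{r-1} \subset \calO^\times$. Now let
$c \le r$, so that $\pi^{\calO^\times} = \pi^{\frako_E^\times}$. If $c=1$, then
$\pi$ is a character trivial on $\calU^0$, and (ii) is clear. So let
$n = c-2 \ge 0$.

In case (i), \eqref{eq:graded} with $L=E$ gives
$\calU^n \subset \frako_E^\times\calU^{n+1}$, because $j^n \in F$. Hence
$\pi^{\frako_E^\times} \subset \pi^{\calU^n} = 0$.

In cases (ii) and (iii), Lemmas \ref{lem:H} and \ref{lem:conj} both apply. Let
$t \in \frako_E^\times$ with $\pi(t) \ne 1$. Then
$t \notin \frako^\times\calU^{n+1}$, so by Lemma~\ref{lem:conj},
\[ \tr \pi(t) = \tr\bigl(\pi(t)\pi(u)\bigr) \qquad \text{for all } u \in H_n. \]
The average of $\pi(u)$ over $H_n$ is the projection onto $\pi^{H_n} = 0$. Thus
$\tr \pi(t) = 0$. With $\Gamma$ the finite group $\pi(\frako_E^\times)$, we obtain
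\begin{equation} \label{eq:average}
\dim \pi^{\frako_E^\times} = \frac{1}{|\Gamma|} \sum_{\gamma \in \Gamma}
\tr \gamma = \frac{\dim \pi}{|\Gamma|} > 0.
\end{equation}
This proves (iii). In case (ii) we have $E^\times = F^\times\frako_E^\times$, so
Lemma~\ref{lem:gelfand} finishes the proof.
\end{proof}

\begin{rem}
Lemmas \ref{lem:H} and \ref{lem:conj} put no condition on the central character.
Under their hypotheses, $\tr \pi$ vanishes on $\frako_E^\times$ outside the
subgroup $K = \frako_E^\times \cap \frako^\times\calU^{n+1}$, on which $\pi$ acts
by a character. So every extension of that character to $\frako_E^\times$ occurs
in $\pi$, with multiplicity $\dim \pi/[\frako_E^\times : K]$. In case (ii) with
$c \ge 3$ we get $\dim \pi = [\frako_E^\times : K] = (q+1)q^{(c-3)/2}$. Thus the
dimension formula which was an input in \cite{martin} is here a consequence.
\end{rem}

\section{Quaternionic and Hilbert modular forms} \label{sec:global}

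We return to the global notation of the introduction. This section only fixes
definitions and recalls standard results. Let $\A$ be the adele ring of $F$, and
use a hat for finite adelizations. Automorphic representations have trivial
central character unless we say otherwise. We may assume every $k_i$ is even,
since otherwise all the spaces in Theorems \ref{thm:main} and \ref{thm:basis}
are zero.

\subsection{Hilbert modular forms}

For a prime $\frakp$ and $r \ge 0$, put
\[ R_\frakp(r) = \begin{pmatrix} \frako_\frakp & \frako_\frakp \\
\frakp^r & \frako_\frakp \end{pmatrix}. \]
Let $\tau$ be an infinite-dimensional irreducible smooth representation of
$\GL_2(F_\frakp)$ with trivial central character and conductor $c$. By Casselman
\cite{casselman}, the space of $R_\frakp(r)^\times$-fixed vectors in $\tau$ is
zero for $r<c$ and is a line for $r=c$. For $r>c$, it is the sum of the lines
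fixed by the unit groups of the Eichler orders of level $\frakp^c$ containing
$R_\frakp(r)$.

\begin{lemma} \label{lem:ds}
If $c$ is odd, or if $c>0$ and $\tau$ is minimal, then $\tau$ is in the discrete
series.
\end{lemma}

\begin{proof}
Otherwise $\tau$ is a principal series $\pi(\mu,\mu^{-1})$. Then $c = 2c(\mu)$ is
even, and $\tau \otimes \mu = \pi(\mu^2,1)$ has conductor $c(\mu^2) \le c/2$.
\end{proof}

For a nonzero integral ideal $\fraka$, there is a decomposition
\begin{equation} \label{eq:hmf}
S_{\bfk+\two}(\fraka) = \bigoplus_{\pi'} S(\pi',\fraka), \qquad
S(\pi',\fraka) \simeq \bigotimes_\frakp
(\pi'_\frakp)^{R_\frakp(v_\frakp(\fraka))^\times},
\end{equation}
over the cuspidal representations $\pi'$ of $\GL_2(\A)$ of weight $\bfk+\two$.
The $\frakp$-new subspace is the sum of the terms with
$c(\pi'_\frakp) = v_\frakp(\fraka)$. If $\fraka$ is the conductor
$\prod \frakp^{c(\pi'_\frakp)}$ of $\pi'$, then $S(\pi',\fraka)$ is the line
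spanned by the normalized newform of $\pi'$.

The twist of this newform by a finite-order Hecke character $\chi$ means the
newform of $\pi' \otimes \chi$, which has character $\chi^2$. Every character of
$\frako_\frakp^\times$ is the restriction of some $\chi$
\cite[Chapter X]{AT}. So the newform is $\frakp$-primitive exactly when
$\pi'_\frakp$ is minimal.

\subsection{Quaternionic modular forms}

Let $(\rho_\bfk,V_\bfk)$ be the representation
$\bigotimes_i (\Sym^{k_i} \otimes N^{-k_i/2})$ of $B_\infty^\times$. A modular
form of weight $\bfk$ on $\calO$ is a function $\phi : \hat B^\times \to V_\bfk$
such that
\[ \phi(\gamma x u) = \rho_\bfk(\gamma)\phi(x) \qquad
(\gamma \in B^\times,\ u \in \hat F^\times\hat\calO^\times). \]
For $\bfk \ne \zero$, the space $S_\bfk(\calO)$ consists of all such forms. For
$\bfk = \zero$, it is the orthogonal complement of the forms that factor through
$N$. Let $\hat\calO(\frakn)$ be the set of elements of
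$\hat\calO \cap \hat B^\times$ whose norm generates $\frakn$. The Hecke operators
are
\[ (T_\frakn\phi)(x) = \sum_{\beta \in \hat\calO(\frakn)/\hat\calO^\times}
\phi(x\beta). \]
On Hilbert modular forms we likewise normalize $T_\frakn$ to be a sum of right
translates, with no scalar factor.

The global Jacquet--Langlands correspondence (\cite[\S\S14--16]{JL},
\cite[\S10]{gelbart}, \cite[\S8]{GJ}) says the following. The
infinite-dimensional automorphic representations $\pi$ of $B^\times(\A)$ with
$\pi_\infty \simeq \rho_\bfk$ occur with multiplicity one. They are in bijection,
via $\pi \mapsto \pi'$, with those $\pi'$ in \eqref{eq:hmf} which are in the
discrete series at every $\frakp \mid \frakD$. For $\frakp \nmid \frakD$ we have
$\pi'_\frakp \simeq \pi_\frakp$, and for $\frakp \mid \frakD$ the two are related
by the local correspondence. Summing over these $\pi$, we have
\begin{equation} \label{eq:qmf}
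S_\bfk(\calO) = \bigoplus_\pi S(\pi), \qquad
S(\pi) \simeq \bigotimes_\frakp \pi_\frakp^{\calO_\frakp^\times}.
\end{equation}
For $\frakn$ prime to $\frakN$, the operator $T_\frakn$ acts by the same scalar
on $S(\pi)$ and on $S(\pi',\frakN)$.

\section{The correspondence of Hecke modules} \label{sec:JL}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\pi$ as in \eqref{eq:qmf}, put
\[ \frakd_\pi = \prod_{\frakp \mid \frakD} \frakp^{c(\pi_\frakp)}, \qquad
m_\pi = \prod_{\frakp \mid \frakD} \dim \pi_\frakp^{\calO_\frakp^\times}. \]
The spaces $S(\pi)$ and $S(\pi',\frakd_\pi\frakM)$ have isomorphic local factors
at each $\frakp \nmid \frakD$. At each $\frakp \mid \frakD$, the local factor of
the second space is a line, by Lemma~\ref{lem:cond}. Hence
\begin{equation} \label{eq:dim}
\dim S(\pi) = m_\pi \dim S(\pi',\frakd_\pi\frakM).
\end{equation}
If $m_\pi \ne 0$, then $\frakd_\pi \mid \frakN'$ by Theorem~\ref{thm:local}, and
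we choose a linear surjection
\[ S(\pi) \longrightarrow S(\pi',\frakd_\pi\frakM) \subset S(\pi',\frakN). \]
It is Hecke equivariant, because the Hecke operators act by the same scalars on
both sides. Define $\JL$ to be the direct sum of these maps.

(i) Let $f$ be a newform as in the statement, with representation $\pi'$. For
$\frakp \mid \frakD$, the component $\pi'_\frakp$ is minimal of conductor
$r_\frakp>0$, so it is in the discrete series by Lemma~\ref{lem:ds}. Thus $\pi'$
comes from some $\pi$, and for these $\frakp$ the component $\pi_\frakp$ is
minimal of conductor $r_\frakp$. Apply Theorem~\ref{thm:local}(ii) where
$r_\frakp$ is odd and Theorem~\ref{thm:local}(iii) where it is even. We find
$m_\pi \ne 0$, so the image of $\JL$ contains $S(\pi',\frakN) = \C f$.

(ii) Now every $E_\frakp$ is unramified. By Theorem~\ref{thm:local}, we have
$m_\pi = 1$ if $\frakd_\pi$ is one of the ideals $\frakd$ in the statement, and
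$m_\pi = 0$ otherwise. By \eqref{eq:dim}, $\JL$ is injective, with image
\[ \bigoplus_\frakd \ \bigoplus_{\pi :\, \frakd_\pi = \frakd}
S(\pi',\frakd\frakM). \]
By Lemma~\ref{lem:ds}, every $\pi'$ in \eqref{eq:hmf} with
$c(\pi'_\frakp) = v_\frakp(\frakd)$ for all $\frakp \mid \frakD$ comes from some
$\pi$. So the inner sum is all of
$S_{\bfk+\two}^{\frakd\text{-}\new}(\frakd\frakM)$.
\end{proof}

\section{Theta series} \label{sec:theta}

The new space $S_\bfk^\new(\calO)$ is the orthogonal complement in
$S_\bfk(\calO)$ of the spaces $S_\bfk(\calO')$, where $\calO'$ runs over the
special orders properly containing $\calO$. (No parity condition is put on
$\calO'$.) The next lemma and its proof are as in \cite[Section 4.4]{martin}.

\begin{lemma} \label{lem:new}
The space $S_\bfk^\new(\calO)$ is the sum of the $S(\pi)$ for which $\pi'$ has
conductor $\frakN$.
\end{lemma}

\begin{proof}
If $\pi$ contributes to the forms on a special order, then the conductor of
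$\pi'$ divides the level of that order, by Casselman's theorem and the first
assertion of Theorem~\ref{thm:local}. Each $\calO'$ has level properly dividing
$\frakN$. So $S(\pi)$ is new if $\pi'$ has conductor $\frakN$.

Any other $\pi$ with $S(\pi) \ne 0$ has $c = c(\pi_\frakp) < r_\frakp$ for some
$\frakp$. Then $\pi_\frakp^{\calO_\frakp^\times}$ is spanned by vectors fixed by
the units of larger special orders. These are Eichler orders of level $\frakp^c$
if $\frakp \nmid \frakD$, and the order $\calO_c(E_\frakp)$ if
$\frakp \mid \frakD$. Hence $S(\pi)$ lies in the sum of the $S_\bfk(\calO')$.
\end{proof}

A Hilbert cusp form $f$ is determined by its Fourier coefficients $C(\frakn,f)$.
As in \cite{martin}, we scale them so that $T_\frakn f = C(\frakn,f)f$ for every
normalized newform $f$ and every $\frakn$. Given $\phi \in S_\bfk^\new(\calO)$
and a linear form $\lambda$ on $S_\bfk(\calO)$, let $\theta_{\phi,\lambda}$ be
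the Fourier series of weight $\bfk+\two$, without constant term, with
coefficients
\[ C(\frakn,\theta_{\phi,\lambda}) = \lambda(T_\frakn\phi). \]
These are the \emph{theta series attached to $S_\bfk^\new(\calO)$}. Their span is
that of the entries of the new block of the Brandt matrix series, which is the
space used in \cite[Section 6]{martin}. To explain the name, let
$x_1,\dots,x_h$ represent $B^\times \backslash \hat B^\times/\hat\calO^\times$.
Then
\[ (T_\frakn\phi)(x_i) = \sum_{l=1}^h \sum_\gamma \rho_\bfk(\gamma)\phi(x_l), \]
where $\gamma$ runs over $B^\times \cap x_i\hat\calO(\frakn)x_l^{-1}$ modulo
$B^\times \cap x_l\hat\calO^\times x_l^{-1}$. Thus one sums spherical harmonics
over the vectors of given norm in a quaternary lattice, up to units.

We must compare the Hecke operators at the primes dividing $\frakN$. The
following is proved in \cite[Propositions 4.1 and 4.2]{martin} by character sums
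and Whittaker functions. Our proof is a variant that treats the split and
nonsplit primes by the same observation.

\begin{prop} \label{prop:hecke}
Suppose $\pi'$ has conductor $\frakN$ and normalized newform $f$. Then for every
$\frakn$, the operator $T_\frakn$ acts on $S(\pi)$ by $C(\frakn,f)$.
\end{prop}

\begin{proof}
Both sides factor over primes, so let $\frakn = \frakp^m$ with $m \ge 1$, and put
$r = r_\frakp$. If $r=0$, the local operators for $B^\times$ and $\GL(2)$ are the
same. If $\frakp \mid \frakD$ and $r=1$, then $\pi_\frakp = \mu \circ N$ and
$\pi'_\frakp = \St \otimes \mu$ with $\mu$ unramified, and both eigenvalues are
$\mu(\varpi)^m$.

For the other cases, let $Y \subset B_\frakp^\times$ be a finite union of cosets
$\beta\calO_\frakp^\times$. Suppose $Y$ is stable under left multiplication by a
group $J$ with $\pi_\frakp^J = 0$. Then
\begin{equation} \label{eq:kill}
\sum_{\beta \in Y/\calO_\frakp^\times} \pi_\frakp(\beta)w = 0 \qquad
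\text{for all } w \in \pi_\frakp^{\calO_\frakp^\times},
\end{equation}
since the sum is fixed by $J$.

If $\frakp \mid \frakD$ and $r \ge 2$, take
$Y = \{\beta \in \calO_\frakp : v(\beta) = m\}$ and $J = \calU^{r-2}$. This is
allowed, since $\frakP^{r-2}Y \subset \frakP^{r-1} \subset \calO_\frakp$ and
$c(\pi_\frakp) = r$. So $T_{\frakp^m}$ kills $S(\pi)$. Also
$C(\frakp^m,f) = 0$, because $L(s,\pi'_\frakp) = 1$.

If $\frakp \mid \frakM$, identify $\calO_\frakp$ with $R_\frakp(r)$, and consider
its elements whose determinant has valuation $m$. Those whose lower right entry
is a unit define the usual operator $T_{\frakp^m}$ on Hilbert modular forms,
which acts on the new vector by $C(\frakp^m,f)$. Let $Y$ consist of the rest.
We have
\[ \begin{pmatrix} \frako_\frakp & \frakp^{-1} \\ \frakp^r & \frako_\frakp
\end{pmatrix}
\begin{pmatrix} \frako_\frakp & \frako_\frakp \\ \frakp^r & \frakp \end{pmatrix}
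\subset
\begin{pmatrix} \frako_\frakp & \frako_\frakp \\ \frakp^r & \frakp \end{pmatrix}, \]
and the first factor is an Eichler order of level $\frakp^{r-1}$. Its unit group
$J$ therefore preserves $Y$ and fixes no nonzero vector of $\pi_\frakp$. By
\eqref{eq:kill}, $Y$ contributes nothing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
By Lemma~\ref{lem:new} and Proposition~\ref{prop:hecke}, the space
$S_\bfk^\new(\calO)$ is a sum of spaces $S(\pi)$ on which
$\theta_{\phi,\lambda} = \lambda(\phi)f$, where $f$ is the newform of $\pi'$. So
the theta series span the same space as the newforms of level $\frakN$ in the
image of $\JL$. By Theorem~\ref{thm:main}(i), any other newform of level $\frakN$
fails to be $\frakp$-primitive for some $\frakp \mid \frakD$. It is therefore a
twist of a newform whose level is lower at $\frakp$. If $r_\frakp$ is odd for all
$\frakp \mid \frakD$, there are no other newforms, by
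Theorem~\ref{thm:main}(ii) with $\frakd = \frakN'$.
\end{proof}

\begin{rem}
For $F = \Q$, the twisting character can be taken of $\frakp$-power conductor, so
the lower level is a proper divisor of $\frakN$. For general $F$, the totally
positive units may force it to ramify at other primes too. For this reason
Theorem~\ref{thm:basis} compares levels at a prime, as does the discussion
following \cite[Corollary 6.4]{martin}.
\end{rem}

\begin{rem}
If $d$ is even, one may take $\frakD = \frako_F$. If $d$ is odd and $\frakN$ is
not a square, one may take $\frakD$ to be a prime with odd exponent in $\frakN$.
In both cases Theorem~\ref{thm:basis} shows that $S^\new_{\bfk+\two}(\frakN)$ has
a basis of theta series attached to a single order, with no twists.
\end{rem}

\begin{thebibliography}{HPS89b}

\bibitem[AT68]{AT} E.~Artin and J.~Tate, \emph{Class field theory},
W.~A.~Benjamin, New York, 1968.

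\bibitem[BH06]{BH} C.~J.~Bushnell and G.~Henniart, \emph{The local Langlands
conjecture for $\GL(2)$}, Grundlehren Math. Wiss. 335, Springer, 2006.

\bibitem[Cam78]{camina} A.~R.~Camina, \emph{Some conditions which almost
characterize Frobenius groups}, Israel J. Math. \textbf{31} (1978), 153--160.

\bibitem[Car84]{carayol} H.~Carayol, \emph{Repr\'esentations cuspidales du groupe
lin\'eaire}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{17} (1984), 191--225.

\bibitem[Cas73]{casselman} W.~Casselman, \emph{On some results of Atkin and
Lehner}, Math. Ann. \textbf{201} (1973), 301--314.

\bibitem[Che25]{cherukara} S.~R.~Cherukara, \emph{Atkin--Lehner decompositions
for quaternionic modular forms}, arXiv:2511.06584.

\bibitem[CH77]{CH} L.~Corwin and R.~E.~Howe, \emph{Computing characters of tamely
ramified $p$-adic division algebras}, Pacific J. Math. \textbf{73} (1977),
461--477.

\bibitem[Eic73]{eichler} M.~Eichler, \emph{The basis problem for modular forms
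and the traces of the Hecke operators}, Modular functions of one variable I,
Lecture Notes in Math. 320, Springer, 1973, 75--151.

\bibitem[Gel75]{gelbart} S.~Gelbart, \emph{Automorphic forms on ad\`ele groups},
Ann. of Math. Stud. 83, Princeton Univ. Press, 1975.

\bibitem[GJ79]{GJ} S.~Gelbart and H.~Jacquet, \emph{Forms of $\GL(2)$ from the
analytic point of view}, Proc. Sympos. Pure Math. 33, Part 1, Amer. Math. Soc.,
1979, 213--251.

\bibitem[Gro88]{gross} B.~H.~Gross, \emph{Local orders, root numbers, and modular
curves}, Amer. J. Math. \textbf{110} (1988), 1153--1182.

\bibitem[HPS89a]{HPS1} H.~Hijikata, A.~Pizer and T.~Shemanske, \emph{Orders in
quaternion algebras}, J. Reine Angew. Math. \textbf{394} (1989), 59--106.

\bibitem[HPS89b]{HPS2} H.~Hijikata, A.~Pizer and T.~Shemanske, \emph{The basis
problem for modular forms on $\Gamma_0(N)$}, Mem. Amer. Math. Soc. \textbf{82}
(1989), no.~418.

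\bibitem[HS73]{HS} H.~Hijikata and H.~Saito, \emph{On the representability of
modular forms by theta series}, Number theory, algebraic geometry and commutative
algebra, Kinokuniya, Tokyo, 1973, 13--21.

\bibitem[JL70]{JL} H.~Jacquet and R.~P.~Langlands, \emph{Automorphic forms on
$\GL(2)$}, Lecture Notes in Math. 114, Springer, 1970.

\bibitem[Mar20]{martin} K.~Martin, \emph{The basis problem revisited}, Trans.
Amer. Math. Soc. \textbf{373} (2020), 4523--4559; arXiv:1804.04234.

\bibitem[Piz80a]{pizer1} A.~Pizer, \emph{An algorithm for computing modular forms
on $\Gamma_0(N)$}, J. Algebra \textbf{64} (1980), 340--390.

\bibitem[Piz80b]{pizer2} A.~Pizer, \emph{Theta series and modular forms of level
$p^2M$}, Compositio Math. \textbf{40} (1980), 177--241.

\bibitem[Sai93]{saito} H.~Saito, \emph{On Tunnell's formula for characters of
$\GL(2)$}, Compositio Math. \textbf{85} (1993), 99--108.

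\bibitem[Shi72]{shimizu} H.~Shimizu, \emph{Theta series and automorphic forms on
$\GL_2$}, J. Math. Soc. Japan \textbf{24} (1972), 638--683.

\bibitem[Tun83]{tunnell} J.~B.~Tunnell, \emph{Local $\epsilon$-factors and
characters of $\GL(2)$}, Amer. J. Math. \textbf{105} (1983), 1277--1307.

\bibitem[Voi21]{voight} J.~Voight, \emph{Quaternion algebras}, Grad. Texts in
Math. 288, Springer, 2021.

\end{thebibliography}

\end{document}
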